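\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}

\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\U{\mathcal{U}}
\def\T{\mathcal{T}}
\def\OO{\mathcal{O}}
\def\EE{\mathbb{E}}
\def\bS{\mathbb{S}}
\def\ST{\overline{\mathrm{ST}}_R}
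\def\sss{\mathrm{ss}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Good moduli for moduli of objects: an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over any noetherian ring, which closed substacks of the moduli of objects in the heart of a finite type category admit an adequate moduli space. The whole stack admits one if and only if its Quot spaces are proper. No quasi-compactness is assumed, and counterexamples show that the conditions cannot be omitted.
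\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Good moduli spaces \cite{Alp13} and their counterpart in arbitrary characteristic, adequate moduli spaces \cite{Alp14}, are the stack-theoretic form of GIT quotients. The two notions agree over $\mathbb{Q}$. Alper, Halpern-Leistner and Heinloth \cite{AHLH} characterized their existence by valuative criteria, and applied this to objects of locally noetherian abelian categories. Their criteria concern quasi-compact stacks, and outside characteristic zero they require étale local quotient presentations as an input. For Hom-finite categories of finite length with enough projectives, Fernandez Herrero, Lennen and Makarova \cite{FHLM} obtained a moduli space for the whole stack of objects, whose connected components are then quasi-compact. \medskip

Lampetti \cite{Lam} extended the method of \cite{AHLH} to the moduli of objects of Toën and Vaquié \cite{TV}. Let $k$ be a noetherian ring and $\C$ a $k$-linear $\infty$-category of finite type. Let $\tau$ be an admissible $t$-structure on $\C$ satisfying openness of flatness (Recollection \ref{rec:t}). The $\tau$-flat pseudo-perfect families form an algebraic stack $\M_\C^\heartsuit$, locally of finite type over $k$. Lampetti works under the following

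\begin{assumption}\label{ass}
If $R$ is a DVR over $k$, then pseudo-perfect objects are stable under subobjects in $\C_R^\heartsuit$.
\end{assumption}

The main theorem of \cite{Lam} (Theorem 3.3.2 there) says that if $k\supset\mathbb{Q}$ and Assumption \ref{ass} holds, then each quasi-compact closed substack of $\M_\C^\heartsuit$ has a separated good moduli space. The whole stack is covered only when its connected components are known to be quasi-compact \cite[Corollary 3.3.3]{Lam}. \medskip

We remove the restriction on the characteristic, and we replace Assumption \ref{ass} and quasi-compactness by a necessary and sufficient condition. Let
\[
\ev_2\colon \M_\C^{\heartsuit,ext}\to\M_\C^\heartsuit,\qquad (0\to F'\to F\to F''\to 0)\mapsto F
\]
be the projection from the stack of short exact sequences. Its fibers are the Quot spaces. Over an algebraically closed field $\kappa$, call a nonzero pseudo-perfect object of $\C_\kappa^\heartsuit$ \emph{irreducible} if its only pseudo-perfect subobjects are $0$ and itself. A \emph{factor} of $F$ is an irreducible object $F_2/F_1$, with $F_1\subset F_2\subset F$ pseudo-perfect. Our main result is the following

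\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $k$ be any noetherian ring. A closed substack $\X\subset\M_\C^\heartsuit$ admits an adequate moduli space $X$ if and only if
\begin{itemize}
\item[(a)] $\ev_2$ is proper over $\X$, and
\item[(b)] the factors of the geometric points of $\X$ have only scalar endomorphisms.
\end{itemize}
The space $X$ is then locally of finite type over $k$, and its geometric points parametrize the direct sums of irreducible objects that lie in $\X$.
\end{theorem}

For the whole stack, (b) is a consequence of (a).

\begin{theorem}[Theorem \ref{thm:sep}]\label{intro:whole}
The stack $\M_\C^\heartsuit$ admits an adequate moduli space if and only if $\ev_2$ is proper. This moduli space is automatically separated.
\end{theorem}

Under Assumption \ref{ass} the criterion becomes numerical.

\begin{theorem}[Theorem \ref{thm:length}]\label{intro:length}
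Under Assumption \ref{ass}, a closed substack $\X\subset\M_\C^\heartsuit$ admits an adequate moduli space, necessarily separated, if and only if the length of objects is finite and upper semicontinuous on $\X$. This is the case when $\X$ is quasi-compact.
\end{theorem}

For $k\supset\mathbb{Q}$, the last sentence is Lampetti's theorem. For a large class of $t$-structures there is nothing left to check.

\begin{theorem}[Theorem \ref{thm:compact}]\label{intro:compact}
If $\tau$ satisfies Assumption \ref{ass} and is generated by a compact object, then the whole stack $\M_\C^\heartsuit$ admits a separated adequate moduli space.
\end{theorem}

The proofs rest on the existence theorem \cite[Theorem 4.1]{AHLH}, which we apply to an exhaustion of $\X$ by quasi-compact open substacks stable under semisimplification. The local presentations come from a slice theorem for moduli of objects, valid over any $k$ (Theorem \ref{thm:slice}). In characteristic zero such slices are provided by Alper--Hall--Rydh \cite{AHR20,AHR}, and for semistable sheaves Toda \cite{Toda} described them analytically by Ext-quivers. We cannot use linear reductivity of the stabilizer. We use instead that the relevant tangent spaces are bimodules over the semisimple algebra $\End(F)$.

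Condition (a) has precedents. In the language of Halpern-Leistner \cite{HL} it amounts to $\Theta$-reductiveness together with quasi-compactness of flag spaces. It is also a standard hypothesis in the theory of cohomological Hall algebras, where it is imposed alongside the existence of a good moduli space, as in \cite{DHM}. The valuative criterion for $\ev_2$ under Assumption \ref{ass} is \cite[Proposition 3.3.6]{Lam}. Our proof of separatedness uses the elementary modifications of \cite{Langton,AHLH}.

\subsection{Counterexamples}
One might hope to delete Assumption \ref{ass} from Lampetti's theorem, or to replace quasi-compactness by finite length. One might also expect the connected components to be quasi-compact whenever a moduli space exists. All three statements are false.

\begin{theorem}[Section \ref{sec:examples}]\label{intro:examples}
Let $k$ be a field of characteristic zero. Each of the following occurs for some pair $(\C,\tau)$ as above.
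\begin{enumerate}
\item The $t$-structure is generated by a compact object, and a quasi-compact open and closed substack of $\M_\C^\heartsuit$ has no good moduli space. Either one of \textup{(a)} and \textup{(b)} can fail while the other holds.
\item Assumption \ref{ass} holds and all geometric points of $\M_\C^\heartsuit$ have finite length, but $\M_\C^\heartsuit$ has no good moduli space.
\item The hypotheses of Theorem \ref{intro:compact} hold, but some connected component of $\M_\C^\heartsuit$ is not quasi-compact.
\end{enumerate}
\end{theorem}

By (1) and (2), neither hypothesis of Theorem \ref{intro:compact} can be dropped. By (3), that theorem gives moduli spaces which \cite[Corollary 3.3.3]{Lam} does not reach, even over $\mathbb{C}$.

\subsection{Linear overview}
Section \ref{sec:prelim} collects the facts we need on families, flags and adequate moduli spaces. Section \ref{sec:slice} contains the slice theorem. Theorems \ref{intro:main} to \ref{intro:compact} are proved in Section \ref{sec:main}, and Theorem \ref{intro:examples} in Section \ref{sec:examples}.

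\subsection{Notation}
The following conventions hold throughout.
\begin{itemize}
\item $k$ is a noetherian ring of arbitrary characteristic. Test rings are commutative $k$-algebras, discrete unless stated otherwise.
\item Indexing is homological. We write $H_i$ for the homology of a complex and $\pi_i$ for the homotopy objects of $\tau$.
\item $\RHom$ is the mapping complex, $\Hom=H_0\RHom$ and $\Ext^i=H_{-i}\RHom$.
\item A DVR $R$ has uniformizer $\varpi$ and fraction field $K$.
\item $\M\coloneqq\M_\C^\heartsuit$, and $\Y_\kappa\coloneqq\Y\times_{\Spec k}\Spec\kappa$ for a stack $\Y$.
\end{itemize}

\section{Moduli of objects and flags}\label{sec:prelim}

This section fixes the framework. It is the one of \cite[Section 2]{Lam}, without the restriction on $k$.

\subsection{Families of objects}

\begin{recollection}\label{rec:TV}
A \emph{finite cell algebra} is a dg algebra $k\langle x_1,\dots,x_m\rangle$, with generators of arbitrary degrees, such that $dx_l\in k\langle x_1,\dots,x_{l-1}\rangle$. The category $\C$ is of \emph{finite type}, that is, compact in $\mathrm{Pr}^{\mathrm{L},\omega}_k$, if and only if $\C\simeq\LMod_A$ for a homotopy retract $A$ of a finite cell algebra (\cite[Section 2.2]{TV}, \cite[Section 3.1]{AG}). We fix such an $A$.

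An object of $\C_R=\C\otimes_k\Mod_R$ is \emph{pseudo-perfect} if its underlying complex is perfect over $R$. Pseudo-perfect objects are compact. If $P$ is compact and $F$ is pseudo-perfect, then $\RHom(P,F)$ is perfect and commutes with base change. The derived stack $\M_\C$ of pseudo-perfect objects is locally geometric and locally of finite presentation. Bounding the numbers $\dim H_i(F)$ by a finitely supported function of $i$ defines a quasi-compact open substack \cite[Theorem 3.6, Proposition 3.20]{TV}.
\end{recollection}

\begin{recollection}\label{rec:t}
A $t$-structure $\tau$ is \emph{admissible} if $\C_{\le0}$ is stable under filtered colimits and $\bigcap_n\C_{\ge n}=\bigcap_n\C_{\le n}=0$. It induces a $t$-structure on each $\C_R$ for which $\C_R\to\C$ is $t$-exact. The hearts $\C_R^\heartsuit$ are Grothendieck categories. Base change is right $t$-exact, and flat base change is $t$-exact.

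An object $F\in\C_R$ is \emph{flat} if $F\otimes_RN\in\C_R^\heartsuit$ for all discrete $R$-modules $N$. Over a field this means $F\in\C_R^\heartsuit$. Over a DVR it means that $F\in\C_R^\heartsuit$ and $\varpi$ is injective on $F$, since every module is a filtered colimit of iterated extensions of $R$ and $R/\varpi$. In that case $F\subset F_K$.

\emph{Openness of flatness} means that the flat pseudo-perfect families, over simplicial rings, form an open substack of $\M_\C$. Its truncation $\M$ is then an algebraic stack locally of finite type over $k$. Until Section \ref{sec:examples}, we assume that $\tau$ is admissible and satisfies openness of flatness.
\end{recollection}

\begin{lemma}\label{lem:hom}
Let $F,F'\in\M(R)$. The functor $R'\mapsto\Hom(F_{R'},F'_{R'})$ is an affine $R$-scheme, and the stack of extensions of $F$ by $F'$ is algebraic of finite presentation over $R$. The stack $\M$ has affine diagonal and smooth connected stabilizers.
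\end{lemma}

\begin{proof}
Objects of a heart have no negative Ext groups. Hence $\RHom(F,F')$ is represented by a complex of vector bundles $E_0\to E_{-1}\to\cdots$. The two functors are $\ker(E_0\to E_{-1})$ and $[\ker(E_{-1}\to E_{-2})/E_0]$. Pairs of mutually inverse morphisms form a closed subscheme of the product of two Hom schemes. Over a field, $\Aut(F)$ is open in the vector space $\End(F)$.
\end{proof}

\begin{definition}
For a field $\kappa$ and $F\in\M(\kappa)$, set
\[
h(F)\coloneqq\sum_{i}(1+|i|)\dim_\kappa H_i(F).
\]
\end{definition}

The function $h$ is upper semicontinuous on $|\M|$, additive on direct sums, subadditive on extensions, and vanishes only at $F=0$. By Recollection \ref{rec:TV}, each open substack $\{h\le n\}$ is of finite type over $k$.

\subsection{Flags}

\begin{definition}
Let $\Fl_r$ be the stack whose $R$-points are the chains $0=F_0\subset\dots\subset F_r=F$ in $\C_R^\heartsuit$ with $F_i/F_{i-1}\in\M(R)$. We call them \emph{flags}, and we allow zero pieces. Set $q_r(F_\bullet)=F$ and $\gr F_\bullet=\bigoplus_i F_i/F_{i-1}$. Thus $\Fl_2=\M_\C^{\heartsuit,ext}$ and $q_2=\ev_2$.
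\end{definition}

\begin{lemma}\label{lem:flags}
Let $\Y\subset\M$ be a locally closed substack.
\begin{enumerate}
\item The relation $F'\subset F''$ defines a closed substack of $\Fl_2\times_\M\Fl_2$.
\item Each $q_r$ is representable, separated and locally of finite type. If $q_2$ is proper over $\Y$, then so is every $q_r$.
\item If $h\circ\gr$ is bounded on $q_2^{-1}(\Y)$, then $q_2^{-1}(\Y)$ is of finite type over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hom}, the map $\Fl_2\to\M\times\M$ given by the graded pieces is of finite presentation. This proves (3), and shows that $\Fl_2$ is algebraic and locally of finite type. The relation in (1) is the vanishing of $F'\to F/F''$, which is closed by the same lemma. Hence the diagonal of $q_2$ is a closed immersion.

If $F'\subset F''$ is a point of the substack in (1), then $F''/F'$ is flat. Indeed, for $N$ discrete, $F'\otimes N\to F''\otimes N$ is a monomorphism because its composite with $F''\otimes N\to F\otimes N$ is. So $\Fl_r$ is closed in the fiber product over $\M$ of $r-1$ copies of $\Fl_2$, and (2) follows.
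\end{proof}

\begin{recollection}[{cf.\ \cite[Proposition 3.1.11]{Lam}}]\label{rec:rees}
Let $R$ be a field or a DVR and $\Theta_R=[\mathbb{A}^1_R/\mathbb{G}_m]$. Complexes on $\Theta_R$ are filtered complexes \cite{Mou}, and the perfect ones are the finite filtrations with perfect graded pieces. So a map $\Theta_R\to\M_\C$ is a finite $\mathbb{Z}$-indexed filtration in $\C_R$ with pseudo-perfect pieces. Every point of $\Theta_R$ specializes into $\mathrm{B}\mathbb{G}_{m,R}$, so the map factors through the open substack of flat families exactly when the pieces are flat.

Thus a map $\Theta_R\to\M$ is a flag $F_\bullet$ together with weights. Its values at $1$ and $0$ are $F$ and $\gr F_\bullet$. If $\X\subset\M$ is closed and $F\in\X(R)$, then the map factors through $\X$, since $\Theta_R$ is integral.
\end{recollection}

\begin{definition}
For a geometric point $F$ of $\M$, let $\ell(F)$ be the supremum of the number of nonzero pieces of a flag of $F$, and let $\bar h(F)$ be the supremum of $h(\gr F_\bullet)$ over the flags of $F$.
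\end{definition}

Note that $\ell\le\bar h$ and $h\le\bar h$.

\begin{lemma}\label{lem:usc}
The functions $\ell$ and $\bar h$ are well defined on $|\M|$. If $\ev_2$ is proper over a closed substack $\X$, then the sets $\{\ell\le n\}$ and $\{\bar h\le n\}$ are open in $\X$.
\end{lemma}

\begin{proof}
A flag with more than $n$ nonzero pieces can be coarsened to one with exactly $n+1$, and the latter satisfies $h\circ\gr>n$. Moreover, a nonempty geometric fiber of $q_{n+1}$ has a rational point. Hence $\{\ell>n\}$ is the image under $q_{n+1}$ of the closed set where all pieces are nonzero, and $\{\bar h>n\}$ is the image of the closed set $\{h\circ\gr>n\}$. Now apply Lemma \ref{lem:flags}(2).
\end{proof}

\subsection{Existence criteria for adequate moduli spaces}

\begin{recollection}[\cite{Alp14}]\label{rec:adequate}
Let $\Y$ be locally of finite type over $k$ with affine diagonal, let $p\colon\Y\to Y$ be an adequate moduli space, and let $\kappa$ be algebraically closed.
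\begin{enumerate}
\item The map $p$ is quasi-compact, surjective and universally closed. Two $\kappa$-points have the same image in $Y(\kappa)$ if and only if their closures in $\Y_\kappa$ meet (Theorem 5.3.1).
\item The space $Y$ is locally of finite type over $k$ (Theorem 6.3.3), and $p$ remains an adequate moduli space over any open subspace of $Y$ (Section 5.2).
\item Closed $\kappa$-points of $\Y_\kappa$ have geometrically reductive stabilizers. If a split reductive group $G$ over $k$ acts on an affine scheme $Z$, then $[Z/G]\to\Spec\OO(Z)^G$ is an adequate moduli space (Section 9).
\item The map $p$ is universal for maps to algebraic spaces \cite[Theorem 3.12]{AHR}.
\end{enumerate}
\end{recollection}

A stack $\Y$ of finite type over $k$ with affine diagonal is \emph{locally reductive} if each closed point is the image of a point $w$ under an étale map $[\Spec B/\GL_N]\to\Y$ that induces an isomorphism of stabilizers at $w$. It is \emph{$\Theta$-reductive} if, for every DVR $R$, each map to $\Y$ from $\Theta_R\setminus\{0\}=\Spec R\cup_{\Spec K}\Theta_K$ extends uniquely to $\Theta_R$.

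\begin{theorem}[{\cite[Theorem 4.1]{AHLH}}]\label{thm:AHLH}
A locally reductive stack of finite type over $k$ with affine diagonal admits an adequate moduli space if and only if it is $\Theta$-reductive and has unpunctured inertia.
\end{theorem}

The last condition asks that, over a local scheme versal at a closed point, every connected component of the inertia meet the closed fiber. It holds whenever the stabilizers are connected, because the unit section then meets every component. By Lemma \ref{lem:hom}, it holds for all the substacks of $\M$ considered below.

\section{A slice theorem in arbitrary characteristic}\label{sec:slice}

In this section we construct étale quotient presentations of $\M$. We first build a smooth chart out of strict dg modules, and then cut it by linear equations.

\subsection{Strict modules}

The next lemma is the analogue of the fact that a finitely dominated space has finite skeleta.

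\begin{lemma}\label{lem:cell}
For every $N$ there is a finite cell algebra $B$ and a morphism $B\to A$ with the following property. For every discrete ring $R$, restriction is an equivalence between the spaces of $A$-modules and of $B$-modules in perfect $R$-complexes of Tor-amplitude $[-N,N]$.
\end{lemma}

\begin{proof}
The fibers of these spaces over a complex $V$ are the spaces of algebra morphisms $\Map(A,\REnd V)$ and $\Map(B,\REnd V)$ \cite[Section 4.7.1]{HA}. It suffices to compare them.

Write $A$ as a retract of a finite cell algebra $A'$. Then $A$ is the colimit of a diagram with value $A'$ indexed by the simplicial set $\mathrm{Idem}$, which has one nondegenerate simplex in each dimension \cite[Section 4.4.5]{HTT}. The homology of $\REnd V$ vanishes above degree $2N$. By induction on the cells, $\Map(A',\REnd V)$ is $m$-truncated for some $m\ge 0$ depending only on $A'$ and $N$. A limit of $m$-truncated spaces over a simplicial set agrees with the limit over its $(m+2)$-skeleton. So we may take for $B$ the colimit over the $(m+2)$-skeleton of $\mathrm{Idem}$.

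This is a finite colimit of finite cell algebras. It is equivalent to a finite cell algebra, because homotopy pushouts are double mapping cylinders, and the cylinder of \cite{BL} has three generators for each generator of the given algebra.
\end{proof}

\begin{construction}\label{con:rep}
Let $B=k\langle x_1,\dots,x_m\rangle$ be as in Lemma \ref{lem:cell}, and let $V$ be a finite free graded $k$-module in degrees $[-N,N]$. Let $\EE$ be the vector bundle over $\Spec k$ of tuples $(\delta,\xi_1,\dots,\xi_m)$ of endomorphisms of $V$ of degrees $-1,|x_1|,\dots,|x_m|$. The dg $B$-module structures on $V$ form the closed subscheme
\[
Y\coloneqq\{\delta^2=0,\ [\delta,\xi_l]=(dx_l)(\xi_1,\dots,\xi_{l-1})\}\subset\EE .
\]
By Lemma \ref{lem:cell}, each $y\in Y(R)$ defines a point $F_y\in\M_\C(R)$. Let $Y^\circ\subset Y$ be the open subscheme on which $F_y$ is flat.
\end{construction}

\begin{lemma}\label{lem:smooth}
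The morphism $Y^\circ\to\M$ is smooth.
\end{lemma}

\begin{proof}
Let $R\to\bar R$ be a square-zero extension. Suppose given $F\in\M(R)$, a point $\bar y\in Y(\bar R)$ and an equivalence $\beta\colon F_{\bar R}\simeq F_{\bar y}$. We must lift $(\bar y,\beta)$ to $R$.

We first lift the differential. Represent the underlying complex of $F$ by a bounded complex $P$ of finite projective modules, and $\beta$ by a chain map $P_{\bar R}\to V_{\bar R}$. After adding a contractible complex to $P$, this map is surjective. Its kernel is a sum of two-term complexes $Q\xrightarrow{\mathrm{id}}Q$ with $Q$ finite projective. These lift to $R$, and so do their maps to $P_{\bar R}$. We obtain a contractible, degreewise split subcomplex $P'\subset P$ such that $P/P'$ reduces to $V_{\bar R}$. Lifting bases gives a differential $\delta$ on $V_R$ and an equivalence of complexes $F\simeq(V_R,\delta)$ lifting $\beta$.

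The action of $B$ on $F$ now gives a morphism from $B$ to the endomorphism dg algebra of $(V_R,\delta)$, and $\beta$ gives a homotopy from its reduction to $\bar y$. The algebra $B$ is cofibrant, and reduction of endomorphism dg algebras is surjective, hence a fibration. So the homotopy lifts, and its endpoint is the required point of $Y(R)$.
\end{proof}

\subsection{Slices}

\begin{lemma}\label{lem:shrink}
Let a split reductive group $G$ act on an affine scheme $Z$ of finite type over $k$, and let $z\in Z(\kappa)$ be a fixed geometric point. Every invariant open neighborhood of $z$ contains an invariant affine one.
\end{lemma}

\begin{proof}
Let $Z'$ be the complement of the neighborhood. Its image in $\Spec\OO(Z)^G$ is closed. If this image contained that of $z$, then by Recollection \ref{rec:adequate}(1) some orbit closure in $Z'_\kappa$ would contain $z$, which is impossible. Hence some invariant function vanishes on $Z'$ and not at $z$.
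\end{proof}

\begin{theorem}\label{thm:slice}
Let $\Y\subset\M$ be a locally closed substack and $F\in\Y(\kappa)$ a geometric point. Suppose that $\End(F)$ is semisimple, say $\End(F)\simeq\prod_i\mathrm{Mat}_{d_i}(\kappa)$, and set $G=\prod_i\GL_{d_i,k}$. There exist an affine $G$-scheme $W$ of finite type over $k$, a fixed point $w\in W(\kappa)$, and a representable étale morphism
\[
f\colon[W/G]\to\Y
\]
which sends $w$ to $F$ and induces isomorphisms on all stabilizers.
\end{theorem}

\begin{proof}
\emph{Step 1: a smooth chart.} Put $\mathfrak{s}=\prod_i\mathrm{Mat}_{d_i}(\kappa)$ and write $F=\bigoplus_iS_i\otimes\kappa^{d_i}$. Choose finite free graded $k$-modules $U_i$ with $U_i\otimes\kappa\simeq H_\ast(S_i)$. Apply Construction \ref{con:rep}, with $N$ large, to $V=\bigoplus_iU_i\otimes k^{d_i}$. The group $G$ acts through the factors $k^{d_i}$, and
\[
\EE=\bigoplus_{i,j}N_{ij}\otimes\Hom(k^{d_i},k^{d_j})
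\]
for finite free $k$-modules $N_{ij}$ with trivial action. Since $B$ is cofibrant, $S_i$ is represented by a strict $B$-module structure $y_i$ on $U_i\otimes\kappa$. The point $y=\bigoplus_iy_i\otimes\mathrm{id}$ of $Y^\circ(\kappa)$ is fixed by $G$. By Lemma \ref{lem:smooth} we have a smooth morphism
\[
g\colon[Y^\circ/G]\to\M.
\]
It sends $y$ to $F$ and induces an isomorphism $G_\kappa\simeq\Aut(F)$.

\emph{Step 2: $g$ is representable near $y$.} Let $y'\in Y^\circ(\kappa')$ be a geometric point. The elements of $\prod_i\mathrm{Mat}_{d_i}(\kappa')$ that commute with $y'$ form an algebra, which maps to the algebra of homotopy classes of $B$-endomorphisms of $F_{y'}$. Let $\mathfrak{n}$ be the kernel. The fiber at $y'$ of the relative inertia of $g$ is the open subscheme of units in the affine space $1+\mathfrak{n}$. It is therefore trivial as soon as it has dimension zero. This holds at $y$, hence near $y$ by semicontinuity of fiber dimension along the unit section.

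\emph{Step 3: the relative tangent space.} Since $y$ is fixed and $G_\kappa\simeq\Aut(F)$, the tangent space at $y$ to the fiber of $g$ is
\[
T=\{v\in T_yY\mid\text{the deformation $F_{y+\epsilon v}$ of $F$ is trivial}\}\subset\EE_\kappa.
\]
Composition makes $\EE_\kappa$ an $\mathfrak{s}$-bimodule, and we claim that $T$ is a sub-bimodule. A vector $v$ lies in $T_yY$ if and only if $\left(\begin{smallmatrix}y&v\\0&y\end{smallmatrix}\right)$ is a dg module structure on $V_\kappa\oplus V_\kappa$. This module is $F_{y+\epsilon v}$ viewed over $\kappa$. It is an extension of $F$ by $F$, with a class $c(v)\in\Ext^1_B(F,F)$. The deformation is trivial if and only if $c(v)=0$: a splitting gives by adjunction a map $F\otimes\kappa[\epsilon]\to F_{y+\epsilon v}$ that reduces to the identity, and the converse is clear. For $a\in\mathfrak{s}$, the vectors $av$ and $va$ define the pushout and the pullback of this extension along $a$. The claim follows.

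The algebra $\mathfrak{s}\otimes\mathfrak{s}^{op}$ is the product of the endomorphism algebras of the spaces $\Hom(\kappa^{d_i},\kappa^{d_j})$. Therefore
\[
T=\bigoplus_{i,j}T_{ij}\otimes\Hom(\kappa^{d_i},\kappa^{d_j}),\qquad T_{ij}\subset N_{ij}\otimes\kappa.
\]
Choose coordinate projections $N_{ij}\to N'_{ij}$ over $k$ that induce isomorphisms $T_{ij}\simeq N'_{ij}\otimes\kappa$. They define a $G$-equivariant linear map
\[
\lambda\colon\EE\to\EE'\coloneqq\bigoplus_{i,j}N'_{ij}\otimes\Hom(k^{d_i},k^{d_j})
\]
which restricts to an isomorphism $T\simeq\EE'_\kappa$.

\emph{Step 4: cutting.} Let $\bS=\bigoplus_iN'_{ii}\otimes\mathrm{id}\subset\EE'$. This is an affine space over $k$ with trivial action, and $\lambda(y)\in\bS(\kappa)$. Set $Z=Y\cap\lambda^{-1}(\bS)$. Then $[Z/G]$ is the zero locus in $[Y/G]\times\bS$ of the section $(y',u)\mapsto\lambda(y')-u$ of the bundle $\EE'$. Near $(y,\lambda(y))$ the map $g\times\mathrm{id}_{\bS}$ is smooth and representable. At that point, the derivative of the section along the fiber is the isomorphism $\lambda|_T$. By the Jacobian criterion, $(g,\lambda)$ is étale at $y$ on $[Z/G]$. By Lemma \ref{lem:shrink}, we may shrink $Z$ to an invariant affine neighborhood of $y$ so that
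\[
(g,\lambda)\colon[Z/G]\to\M\times\bS
\]
is everywhere defined, representable and étale.

Its image is open, so it meets $\{F\}\times\bS_\kappa$ in a nonempty open subset. Let $k_0\subset\kappa$ be the residue field of $k$ below $\kappa$. The separable closure of $k_0$ is infinite, so this open subset contains a point $u$ whose coordinates are separable algebraic over $k_0$. There are an étale $k$-algebra $k'$ and a map $k'\to\kappa$ such that $u$ lifts to $\bS(k')$. Put $W=Z\times_{\bS}\Spec k'$. The composite
\[
f\colon[W/G]\to\M\times\Spec k'\to\M
\]
is representable and étale, and some $w\in W(\kappa)$ maps to $F$.

\emph{Step 5: conclusion.} A representable étale map induces open immersions on stabilizers. The stabilizers of $\M$ are connected, so $f$ induces isomorphisms. In particular the stabilizer of $w$ has the dimension of $G_\kappa$, so $w$ is fixed. Finally, $\Y$ is closed in an open substack of $\M$. We shrink $W$ by Lemma \ref{lem:shrink} until $f$ lands in that open substack, and then replace $W$ by the preimage of $\Y$.
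\end{proof}

For $d=\sum_i d_i$ the scheme $\GL_d/G$ is affine. Hence $[W/G]=[(W\times^G\GL_d)/\GL_d]$ has the form required in the definition of local reductivity. The next statement is a version of \cite[Lemma 3.24]{AHLH}.

\begin{corollary}\label{cor:HM}
Let $F,F'\in\M(\kappa)$ be geometric points such that $F'$ lies in the closure of $F$ in $\M_\kappa$. If $\End(F')$ is semisimple, then $F'\simeq\gr F_\bullet$ for some flag of $F$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:slice} to $F'$ and base change to $\kappa$. The map $f$ is open and its fiber over $F$ is a finite set of $\kappa$-points. So $w$ lies in the closure of the orbit of some $w'\in W(\kappa)$ over $F$. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kempf}, $w$ is the limit of $w'$ under a one-parameter subgroup. This gives a map $\Theta_\kappa\to\M$ with values $F$ and $F'$, and Recollection \ref{rec:rees} applies.
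\end{proof}

\section{Adequate moduli spaces for $\M_\C^\heartsuit$}\label{sec:main}

Throughout this section, $\X\subset\M$ is a closed substack.

\subsection{Jordan--Hölder filtrations}
Pseudo-perfect objects of $\C_\kappa^\heartsuit$ need not form an abelian category. Properness of $\ev_2$ provides a substitute.

\begin{proposition}\label{prop:JH}
Suppose that $\ev_2$ is proper over $\X$, and let $F\in\X(\kappa)$ be a geometric point. The pseudo-perfect subobjects of $F$ are stable under finite sums and intersections, and they satisfy both chain conditions.
\end{proposition}

\begin{proof}
Let $F',F''\subset F$ be pseudo-perfect and let $R=\kappa[[\varpi]]$. View $F/F'$ in $\C_R^\heartsuit$, with $\varpi$ acting by zero. An object of $\C_\kappa$ viewed in this way is pseudo-perfect over $R$ if and only if it is so over $\kappa$. Put
\[
\widetilde F\coloneqq\ker(F_R\twoheadrightarrow F/F').
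\]
This object is pseudo-perfect and flat, with generic fiber $F_K$. Since $\X$ is closed, $\widetilde F\in\X(R)$. By properness, $F''_K$ extends to a pseudo-perfect subobject $\widetilde F''\subset\widetilde F$ with flat quotient. Flatness of the quotient forces
\[
\widetilde F''=\widetilde F\cap F''_K=\ker(F''_R\to F/F').
\]
Hence $F''/(F'\cap F'')\simeq F''_R/\widetilde F''$ is pseudo-perfect. So are $F'\cap F''$ and $F'+F''$.

The fiber of $\ev_2$ over $F$ is a noetherian algebraic space whose $\kappa$-points are the pseudo-perfect subobjects of $F$. By Lemma \ref{lem:flags}(1), a strictly increasing chain $(F_i)$ gives a strictly decreasing chain of closed subsets $\{F'\mid F'\supset F_i\}$. A strictly decreasing chain gives the strictly decreasing closed subsets $\{F'\mid F'\subset F_i\}$. So both kinds of chain are finite.
\end{proof}

\begin{corollary}\label{cor:JH}
In the setting of Proposition \ref{prop:JH}, $F$ has a flag with irreducible pieces, and these pieces are unique up to order and isomorphism. Their direct sum $F^\sss$ has the following properties.
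\begin{enumerate}
\item $F^\sss\in\X(\kappa)$, and $(\gr F_\bullet)^\sss\simeq F^\sss$ for every flag of $F$. Moreover $\bar h(F)=h(F^\sss)<\infty$.
\item $\Hom(S,S')=0$ for nonisomorphic factors $S,S'$ of $F$.
\item $\End(F^\sss)$ is semisimple if and only if $\End(S)=\kappa$ for every factor $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
The usual proof of the Jordan--Hölder theorem uses only sums and intersections of the given subobjects, so it applies. Every flag can be refined to one with irreducible pieces. Together with Recollection \ref{rec:rees} and the subadditivity of $h$, this gives (1).

Let $u\colon S\to S'$ be as in (2). Its kernel is the intersection of $S$ with the graph of $u$ inside $S\oplus S'\subset F^\sss$, so it is pseudo-perfect. If $u\neq0$, then $u$ is injective, hence an isomorphism because $S'$ is irreducible. This proves (2). For (3), use (2) and note that $\End(S)$ is a corner of $\End(F^\sss)$ with no nontrivial idempotent.
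\end{proof}

\subsection{Existence of adequate moduli spaces}

\begin{theorem}\label{thm:main}
The stack $\X$ admits an adequate moduli space $X$ if and only if
\begin{itemize}
\item[(a)] $\ev_2$ is proper over $\X$, and
\item[(b)] $\End(S)=\kappa$ for every factor $S$ of every geometric point $F\in\X(\kappa)$.
\end{itemize}
In this case $X$ is locally of finite type over $k$. For $\kappa$ algebraically closed, $X(\kappa)$ is the set of isomorphism classes of direct sums of irreducible objects lying in $\X(\kappa)$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $\X_n=\{\bar h\le n\}\subset\X$. It is open by Lemma \ref{lem:usc}, and of finite type because $h\le\bar h$. By Corollary \ref{cor:JH}(1), the $\X_n$ cover $\X$, and whether a geometric point $F$ lies in $\X_n$ depends only on $F^\sss$.

Let $F$ be a geometric point representing a closed point of $\X_n$. Its specialization $F^\sss$ lies in $\X_n$, so it represents the same point. By (b) and Corollary \ref{cor:JH}(3), Theorem \ref{thm:slice} applies to $F^\sss$. Hence $\X_n$ is locally reductive.

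A map $\Theta_R\setminus\{0\}\to\X_n$ consists of $F\in\X_n(R)$ and a weighted flag of $F_K$. By (a) and Lemma \ref{lem:flags}(2), the flag extends uniquely to $F$. This gives a unique extension $\Theta_R\to\X$. It sends the closed point to the associated graded of a flag of the special fiber of $F$, which lies in $\X_n$. So it factors through $\X_n$, and $\X_n$ is $\Theta$-reductive.

By Theorem \ref{thm:AHLH}, there is an adequate moduli space $p_n\colon\X_n\to X_n$. We claim that two geometric points $F,F'\in\X_n(\kappa)$ have the same image if and only if $F^\sss\simeq F'^\sss$. If $F^\sss\simeq F'^\sss$, their closures meet. Conversely, suppose that their closures in $(\X_n)_\kappa$ share a $\kappa$-point $F''$. Then they share $F''^\sss$, and Corollary \ref{cor:HM} shows that $F''^\sss$ is an associated graded of both $F$ and $F'$. Hence $F^\sss\simeq F''^\sss\simeq F'^\sss$. The claim now follows from Recollection \ref{rec:adequate}(1).

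In particular $\X_n$ is a union of fibers of the closed map $p_{n+1}$, so it is the preimage of an open subspace of $X_{n+1}$. By Recollection \ref{rec:adequate}(2) and (4), this subspace is $X_n$. Being an adequate moduli space is local on the target, so $\X\to X\coloneqq\bigcup_nX_n$ is one. The assertions on $X$ follow from the claim and Recollection \ref{rec:adequate}.

\emph{Necessity.} Let $p\colon\X\to X$ be an adequate moduli space, and let $\U$ be the preimage of a quasi-compact open subspace of $X$. It is of finite type, and it suffices to prove (a) and (b) over $\U$. For a field $K$, every map $\Theta_K\to X$ factors through $\Spec K$. So the map $\Theta_K\to\X$ attached to a flag of an object of $\U(K)$ factors through $\U$. Since $h$ is bounded on $\U$, Lemma \ref{lem:flags}(3) shows that $\ev_2$ is of finite type over $\U$.

Let $F\in\U(\kappa)$ be a geometric point, and let $F^\circ$ be a closed $\kappa$-point of $\U_\kappa$ in its closure. The smooth group $\Aut(F^\circ)$ is reductive by Recollection \ref{rec:adequate}(3). If $J$ is the radical of $\End(F^\circ)$, then $1+J$ is a smooth connected unipotent normal subgroup. Hence $\End(F^\circ)$ is semisimple. If $F$ represents a closed point of $\U$, then $F^\circ$ represents the same point. So $\U$ is locally reductive by Theorem \ref{thm:slice}, and therefore $\Theta$-reductive by Theorem \ref{thm:AHLH}. Applied to flags with two pieces, this is the valuative criterion for $\ev_2$ over $\U$. This proves (a).

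Corollary \ref{cor:JH} is now available. Since $F^\circ$ is closed in $\U_\kappa$, we have $F^\circ\simeq(F^\circ)^\sss$. By Corollary \ref{cor:HM}, $(F^\circ)^\sss\simeq F^\sss$. So $\End(F^\sss)$ is semisimple, and (b) follows from Corollary \ref{cor:JH}(3).
\end{proof}

\subsection{Separatedness}

\begin{theorem}\label{thm:sep}
Suppose that one of the following holds for all algebraically closed $\kappa$:
\begin{enumerate}
\item morphisms between objects of $\X(\kappa)$ have pseudo-perfect kernels;
\item $\X(\kappa)$ is stable under direct sums, for example $\X=\M$.
\end{enumerate}
Then $\X$ admits an adequate moduli space if and only if $\ev_2$ is proper over $\X$. In that case the moduli space is separated over $k$.
\end{theorem}

\begin{proof}
Properness is necessary by Theorem \ref{thm:main}, so assume it. Then (2) implies (1) by Proposition \ref{prop:JH}, because the kernel of $F\to F'$ is the intersection of $F$ with the graph in $F\oplus F'$. We may thus assume (1).

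An endomorphism $u$ of a factor $S$ of $F$ extends to $F^\sss$ by the identity on a complement. By (1), $\ker u$ is pseudo-perfect, so $u$ is zero or invertible. Hence $\End(S)$ is a finite-dimensional division algebra, and equals $\kappa$. By Theorem \ref{thm:main} there is an adequate moduli space $p\colon\X\to X$.

The space $X$ is quasi-separated, because $\X$ is and $p$ is quasi-compact and surjective. We check the valuative criterion. Take two points of $X$ with values in a DVR $R$ that agree over $K$. We may test their equality after an extension of DVRs. Since $p$ is surjective, universally closed and of finite type, we may then assume that they lift to $F,F'\in\X(R)$ with $F_K\simeq F'_K$. Formation of $\Hom$ commutes with inverting $\varpi$, so after rescaling the isomorphism we have
\[
\varpi^nF'\subset F\subset F'
\]
for some $n\ge 0$. We show that $p(F)=p(F')$ in $X(R)$ by induction on $n$. The case $n=0$ is clear.

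Let $n\geq1$, let $\kappa_0$ be the residue field of $R$, and let $Q$ be the cokernel of $F_{\kappa_0}\to F'_{\kappa_0}$. It is pseudo-perfect, by (1) applied over an algebraic closure. Put
\[
F''\coloneqq\ker(F'\twoheadrightarrow Q)=F+\varpi F'.
\]
Then $F''\in\X(R)$ and $\varpi^{n-1}F''\subset F\subset F''$. By induction, $p(F)=p(F'')$.

To compare $F''$ with $F'$, consider $\ST=[\Spec(R[s,t]/(st-\varpi))/\mathbb{G}_m]$, where $s$ and $t$ have weights $1$ and $-1$. The Cartier divisor $D=\{s=0\}$ lies over $\kappa_0$. The family
\[
\widetilde F\coloneqq\fib\bigl(F'\otimes_R\OO_{\ST}\to Q\otimes_{\kappa_0}\OO_D\bigr)
\]
is pseudo-perfect, since $\OO_D$ is perfect. It restricts to $F'$ on $\{s\ne0\}\simeq\Spec R$ and to $F''$ on $\{t\neq0\}\simeq\Spec R$. At the closed point it is the fiber of a map $F'_{\kappa_0}\to Q\oplus Q[1]$ whose first component is an epimorphism, so it lies in the heart. By openness of flatness, $\widetilde F$ defines a map $\ST\to\M$. This map factors through $\X$ because $\ST$ is integral. Its composite with $p$ factors through the good moduli space $\Spec R$ of $\ST$. Hence $p(F'')=p(F')$.
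\end{proof}

\subsection{The length function}

\begin{lemma}\label{lem:ass}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item Over a field $\kappa$, every subobject of an object $F\in\M(\kappa)$ is pseudo-perfect, and $F$ is noetherian.
\item The map $\ev_2$ satisfies the valuative criterion of properness for DVRs.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), view $F$ over $\kappa[[\varpi]]$ and apply the Assumption. The union of an ascending chain of subobjects is then pseudo-perfect, hence compact, so the chain stops.

Part (2) is \cite[Proposition 3.3.6]{Lam}, whose proof works over any $k$. Given $F\in\M(R)$ and $F'\subset F_K$, the subobject $F\cap F'$ is pseudo-perfect. Both it and the corresponding quotient of $F$ are torsion-free, hence flat.
\end{proof}

So under Assumption \ref{ass}, irreducible means simple, and $\ell$ is the usual length in $\C_\kappa^\heartsuit$.

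\begin{theorem}\label{thm:length}
Under Assumption \ref{ass}, the following are equivalent:
\begin{enumerate}
\item $\X$ admits an adequate moduli space;
\item $\ell$ is finite and upper semicontinuous on $\X$;
\item $\ell$ is finite on $\X$, and for every integral affine scheme $T$ of finite type over $k$ with a map to $\X$, it is constant on a dense open subset of $T$.
\end{enumerate}
These conditions hold if $\X$ is quasi-compact. The moduli space is separated, and its geometric points parametrize the semisimple objects lying in $\X$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ass}(1), Theorem \ref{thm:sep} applies. Together with Theorem \ref{thm:main}, it gives the last sentence. By Lemmas \ref{lem:flags}(3) and \ref{lem:ass}(2), it also shows that (1) holds as soon as $\bar h$ is bounded on each quasi-compact open substack of $\X$. If $\X$ is quasi-compact, then $h$ is bounded on $\X$, and so is $\bar h$ by Recollection \ref{rec:rees}.

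That (1) implies (2) follows from Theorem \ref{thm:main}, Lemma \ref{lem:usc} and Corollary \ref{cor:JH}.

Suppose now that $\ell$ is finite on $\X$. Let $F\in\X(T)$ with $T$ as in (3), and let $r$ be the length of the geometric generic fiber. As $q_r$ is locally of finite type, a composition series of this fiber spreads out to a flag $F_\bullet$ over an integral affine scheme $T'$, dominant and of finite type over $T$. Its pieces are nonzero at every point, by semicontinuity of $h$. The image of $T'$ contains a dense open subset of $T$, on which $\ell\ge r$. Hence (2) implies (3).

Assume (3). Over a dense open subset of $T$ we have $\ell=r$, so there $F_\bullet$ is a composition series at every geometric point. By the Jordan--Hölder theorem in $\C_\kappa^\heartsuit$, we have $\bar h(F)=h(\gr F_\bullet)$ at these points. The right-hand side is bounded on $T'$. So $\bar h$ is bounded on a dense open subset of $T$. By noetherian induction it is bounded on every finite type scheme mapping to $\X$, and (1) follows.
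\end{proof}

\subsection{$t$-structures generated by a compact object}

\begin{definition}
We say that $\tau$ is \emph{generated by a compact object} $P\in\C$ if $\C_{\le0}$ consists of the objects $F$ for which $\RHom(P,F)$ is coconnective.
\end{definition}

In this case $P$ is connective. Moreover, for a field $\kappa$, every nonzero $F\in\C_\kappa^\heartsuit$ receives a nonzero map from $P_\kappa$, since otherwise $F[1]$ would be coconnective.

\begin{lemma}\label{lem:generic}
Suppose that $\tau$ satisfies Assumption \ref{ass} and is generated by a compact object $P$. Let $T$ be an integral noetherian affine scheme and $F\in\M(T)$. If $\ell=1$ at the generic point, then $\ell=1$ on a dense open subset of $T$.
\end{lemma}

\begin{proof}
Shrink $T$ so that the homology modules of $\RHom(P_T,F)$ are free, hence commute with base change. Let $V$ be the total space of the vector bundle $\Hom(P_T,F)$, and let $u\colon P_V\to F_V$ be the universal map. Its cofiber $Q$ is compact and connective. Let $\Delta\subset|V|$ be the set of points $v$ with $u_v\neq0$ and $\pi_0(Q_v)\ne0$. Both conditions are insensitive to field extensions. Since the geometric generic fiber of $F$ is simple, $\Delta$ misses the generic fiber of $V\to T$.

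Let $v$ be a point with $\pi_0(Q_v)=0$, and let $\Spec B$ be its reduced closure. Then $\pi_0(Q_B)$ vanishes after inverting all nonzero elements of $B$. By compactness, the map $Q_B\to\pi_0(Q_B)[1/b]$ is zero for some $b\neq0$. So $Q_B[1/b]$ is $1$-connective, and so are its fibers. Thus $\Delta$ misses a dense open subset of the closure of $v$.

Let $\overline\Delta$ be the closure of $\Delta$ in the complement of the zero section. The set $\Delta$ is dense in each irreducible component of $\overline\Delta$. By the previous paragraph, it contains the generic points of these components. So no component dominates $T$, and after shrinking $T$ we have $\Delta=\emptyset$.

Now let $F'$ be a nonzero subobject of a geometric fiber $F_t\in\M(\kappa)$. Choose a nonzero map $P_\kappa\to F'$. The composite $P_\kappa\to F_t$ is nonzero, so it is an epimorphism on $\pi_0$ because $\Delta=\emptyset$. Hence $F'=F_t$. Finally, $F_t\neq0$ by semicontinuity of $h$.
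\end{proof}

\begin{theorem}\label{thm:compact}
If $\tau$ satisfies Assumption \ref{ass} and is generated by a compact object, then all geometric points of $\M$ have finite length and $\M$ admits a separated adequate moduli space.
\end{theorem}

\begin{proof}
A geometric point $F\in\M(\kappa)$ is noetherian by Lemma \ref{lem:ass}(1). Let $(F_i)$ be a descending chain of subobjects. Their intersection is pseudo-perfect, and after dividing by it we may assume that it is zero. The subspaces $\Hom(P_\kappa,F_i)=\Hom(\pi_0P_\kappa,F_i)$ of the finite-dimensional space $\Hom(P_\kappa,F)$ then have zero intersection. So they vanish for large $i$, and hence so does $F_i$. Thus $F$ has finite length.

We check condition (3) of Theorem \ref{thm:length}. As in the proof of that theorem, spread out a composition series of the geometric generic fiber to a flag over $T'$. Lemma \ref{lem:generic}, applied to each piece, shows that $\ell$ is constant on a dense open subset of $T'$. The image of this subset contains a dense open subset of $T$.
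\end{proof}

\begin{example}
The perverse $t$-structures of \cite[Theorem 4.2.4]{Lam}, for any perversity, satisfy the hypotheses of Theorem \ref{thm:compact}. All of them except generation by a compact object are verified there, using \cite{HPT}. Coconnectivity is tested by the functors $F\mapsto(i_p^!F)_x$, suitably shifted, with one point $x$ in each of the finitely many connected components of the strata. These functors preserve limits and filtered colimits \cite[Proposition 6.9.2]{PT}, so they are corepresented by compact objects. The direct sum of these objects generates the $t$-structure. See \cite{LP} for the geometry of such moduli spaces.
\end{example}

\section{Counterexamples}\label{sec:examples}

In this section $k$ is a field of characteristic zero. We prove Theorem \ref{intro:examples} by means of two constructions of $t$-structures.

\subsection{Gluing with the Weyl algebra}

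\begin{proposition}\label{prop:weyl}
Let $\Gamma$ be an ordinary $k$-algebra such that $\LMod_\Gamma$ is of finite type, and let $E\in\LMod_\Gamma$ be compact. There is a finite type category $\C$ with an admissible $t$-structure, generated by a compact object and satisfying openness of flatness, such that $\M_\C^\heartsuit$ is the stack of finite-dimensional $\Gamma$-modules $V$ with $\Ext^i(E,V)=0$ for all $i>0$. The short exact sequences are those of $\Gamma$-modules.
\end{proposition}

\begin{proof}
Let $D=k\langle x,y\rangle/(xy-yx-1)$. It is quasi-isomorphic to the finite cell algebra $k\langle x,y,z\rangle$ with $dz=xy-yx-1$, and it has no nonzero finite-dimensional module over any field containing $k$. Let $\C$ be the category of triples $(V,M,\phi)$, where $V\in\LMod_\Gamma$, $M\in\LMod_D$ and $\phi\colon\RHom(E,V)\to M$ is $k$-linear. It is the pushout in $\mathrm{Pr}_k^{\mathrm{L},\omega}$ of
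\[
\LMod_\Gamma\times\LMod_D\leftarrow\Mod_k\times\Mod_k\to\Fun(\Delta^1,\Mod_k),
\]
computed as the pullback along the right adjoints. So it is of finite type.

The category $\C$ is a recollement with $i_\ast M=(0,M,0)$ and $j^\ast(V,M,\phi)=V$. Here $i^!(V,M,\phi)=M$ and $i^\ast(V,M,\phi)=\cof(D\otimes_k\RHom(E,V)\to M)$. Glue the standard $t$-structures as in \cite[Section 1.4]{BBDG}, shifting the one on $\LMod_D$ by one:
\[
\C_{\le0}=\{V\le0,\ M\le1\},\qquad \C_{\ge0}=\{V\ge0,\ i^\ast(V,M,\phi)\ge1\}.
\]
This $t$-structure is admissible. It is generated by the compact object corepresenting the functor $V\oplus M[-1]$.

A family is pseudo-perfect if and only if $V$ and $M$ are perfect over the base. The fibers of $M$ then vanish, so $M=0$. For such a family we have $i^\ast(V,0,0)=D\otimes_k\RHom(E,V)[1]$. It is therefore flat if and only if $V$ is a vector bundle and the perfect complex $\RHom(E,V)$ is connective. Both conditions are open.
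\end{proof}

\begin{example}[(a) fails and (b) holds]\label{ex:a}
Let $\Gamma$ be the tensor product of $k[t]$ with the path algebra of $\bullet\to\bullet$. Its modules are the $k[t]$-linear maps $\varphi\colon V_1\to V_2$. Take $E=(k[t]/(t)\to0)[1]$. For a module $V$, the complex $\RHom(E,V)$ lies in negative degrees, so it is connective only if it vanishes. Thus $\M$ parametrizes the maps $\varphi$ between finite-dimensional modules such that $t$ is invertible on $\ker\varphi$ and $\operatorname{coker}\varphi$. Over a field these form an abelian category of finite length, so (b) holds.

Let $\X$ be the quasi-compact open and closed substack on which $V_1$ and $V_2$ have rank one. For $R=k[t]_{(t)}$, consider $F=(R\xrightarrow{1}R)\in\X(R)$. The subobject $(0\to K)$ of $F_K$ lies in $\M(K)$. Its only flat extension as a submodule with flat quotient is $(0\to R)$, which is not in $\M(R)$. So (a) fails, and $\X$ has no good moduli space.
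\end{example}

\begin{example}[(b) fails and (a) holds]\label{ex:b}
Let $\Gamma=\End_{k[\epsilon]}(k\oplus k[\epsilon])$, with $\epsilon^2=0$. It is finite-dimensional of global dimension two, so $\LMod_\Gamma$ is smooth and proper, hence of finite type. Take $E=\Gamma/\operatorname{rad}\Gamma$. Then $\M$ is the stack of injective modules. These are rigid, so $\M$ is a disjoint union of classifying stacks.

Let $I$ be the indecomposable injective module with $\End(I)=k[\epsilon]$, and let $\X=\mathrm{B}\Aut(I)$. Injective submodules split off, so $I$ is irreducible and $\ev_2^{-1}(\X)=\X\sqcup\X$. Thus (a) holds and (b) fails.
\end{example}

These two examples prove Theorem \ref{intro:examples}(1).

\subsection{Tilting}

\begin{construction}\label{con:tilt}
Let $\Lambda$ be a finitely presented $k$-algebra and $e\in\Lambda$ an idempotent. Let $(L_n)$ be a family of pairwise nonisomorphic, absolutely simple, finite-dimensional modules killed by $e$, with finitely many in each dimension. Assume that:
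\begin{itemize}
\item[(T1)] for every field $\kappa\supset k$, each finite-dimensional $\Lambda_\kappa$-module killed by $e$ is a direct sum of modules $L_n\otimes\kappa$;
\item[(T2)] for every DVR $R$ and every $\Lambda_R$-module $N$ finite over $R$, we have $\Ext^1_\Lambda(L_n,N)=0$ for almost all $n$.
\end{itemize}
Choose a finite presentation of $\Lambda$. Let $A$ be the finite cell algebra with a generator of degree $0$ for each generator and one of degree $1$ for each relation. Put $\C=\LMod_A$. Its standard heart is the category of $\Lambda$-modules, and the $L_n$ are pseudo-perfect, hence compact.

Let $\T$ be the class of direct sums of copies of the $L_n$. By (T1) we have $\Ext^1(L_n,L_m)=0$, so by compactness $\T$ is stable under extensions. It is also stable under submodules, quotients and direct sums. Let $\tau$ be the tilt \cite{HRS} at this torsion class:
\begin{align*}
\C_{\ge0}&=\{F\mid H_iF=0\text{ for }i<-1,\ H_{-1}F\in\T\},\\
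\C_{\le0}&=\{F\mid H_iF=0\text{ for }i>0,\ \Hom(L_n,H_0F)=0\text{ for all }n\}.
\end{align*}
An object $F$ lies in $\C_{\le0}$ if and only if $\RHom(A,F)$ and all $\RHom(L_n[-1],F)$ are coconnective. So $\tau$ is admissible, and it is generated by a compact object if the family $(L_n)$ is finite.
\end{construction}

\begin{proposition}\label{prop:tilt}
In the setting of Construction \ref{con:tilt}, $\tau$ satisfies openness of flatness and Assumption \ref{ass}, and all geometric points of $\M$ have finite length.
\end{proposition}

\begin{proof}
\emph{Openness.} By (T1), a pseudo-perfect object $F$ over a field lies in the heart if and only if $H_iF=0$ for $i\neq0,-1$, $eH_{-1}F=0$, and $\Hom(L_n,F)=0$ for all $n$. These conditions are open, and locally only finitely many $n$ matter, for dimension reasons. They define an open substack $\U\subset\M_\C$ which contains all flat families.

Conversely, let $F\in\U(R)$ with $R$ simplicial. To prove that $F$ is flat we may assume that $H_0R$ is noetherian, as $\U$ is locally of finite presentation. The perfect complexes $\RHom(A,F)$ and $\RHom(L_n[-1],F)$ have coconnective fibers. Hence $F\otimes_RN\in\C_{\le0}$ for all discrete $N$. It remains to see that $F\in\C_{\ge0}$, that is, $H_{-1}F\in\T$. This module is finite over $H_0R$, and it is killed by $e$ by Nakayama's lemma. If it is nonzero, choose a maximal associated prime $\mathfrak{p}$. The submodule killed by $\mathfrak{p}$ is nonzero and embeds in a finite-dimensional $\Lambda_{\kappa(\mathfrak{p})}$-module killed by $e$. So it lies in $\T$, and we conclude by noetherian induction.

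\emph{Subobjects.} Let $R$ be a DVR and $0\to F'\to F\to F''\to0$ an exact sequence in $\C_R^\heartsuit$ with $F$ pseudo-perfect. There is an exact sequence
\begin{equation}\label{eq:les}
0\to H_0F'\to H_0F\to H_0F''\xrightarrow{\partial}H_{-1}F'\to H_{-1}F\to H_{-1}F''\to0.
\end{equation}
Since $R$ is regular, it suffices to show that the image $N'$ of $\partial$ is finite over $R$. The module $N=\ker\partial$ is finite over $R$. As $\Hom(L_n,H_0F'')=0$, the module $\Hom(L_n,N')$ embeds in $\Ext^1(L_n,N)$. The latter is finite over $R$ because $L_n$ is compact, and it vanishes for almost all $n$ by (T2). Since $N'\in\T$, we have $N'=\bigoplus_nL_n\otimes_k\Hom(L_n,N')$, which is finite over $R$.

\emph{Finite length.} Geometric points are noetherian by Lemma \ref{lem:ass}(1). By \eqref{eq:les}, the functor $eH_0$ is exact on the heart. By (T1), a geometric point with $eH_0=0$ has $H_0=0$. Given a descending chain $(F_m)_{m\geq 1}$, we may assume that $\dim eH_0F_m$ is constant. Then $H_0(F_1/F_m)=0$, and $H_{-1}(F_1/F_m)$ is a quotient of the finite-dimensional module $H_{-1}F_1$. So the chain stops.
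\end{proof}

\begin{example}[Finite length is not enough]\label{ex:sl2}
Let $\Omega$ be the Casimir element of $\mathfrak{sl}_2$, normalized to act by $c_n=n(n+2)$ on the irreducible representation $L(n)$ of dimension $n+1$. Let $\Lambda$ be the algebra whose modules are the triples $(V,M,j)$, where $V$ is a $k[t]$-module, $M$ is an $\mathfrak{sl}_2$-module, and $j\colon M\to V$ is a linear map with $j\Omega=tj$. Let $e$ be the projection onto $V$, and let $L_n=(0,L(n),0)$ for $n\ge0$.

Condition (T1) is Weyl's theorem. The central element $z=(t,\Omega)$ of $\Lambda$ acts on $L_n$ by $c_n$. So $\Ext^1(L_n,N)=0$ whenever $z-c_n$ is invertible on $N$. If $N$ is finite over a DVR, this holds for almost all $n$ by Nakayama's lemma. This gives (T2).

Let $S_a=(V,0,0)$, with $V$ of rank one and $t$ acting by $a$. These objects form a family $\mathbb{A}^1\to\M$. Suppose that $a$ is a geometric point different from all the $c_n$. Then there are no nonzero maps between $S_a$ and the $L_n[-1]$ in either direction. In a short exact sequence with middle term $S_a$, one of the outer terms has $eH_0=0$. That term is a sum of objects $L_n[-1]$, so it is zero. Hence $\ell(S_a)=1$.

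If $a=c_n$, choose a nonzero linear form $j\colon L(n)\to k$. The module $B_n=(k,L(n),j)$ lies in $\C^\heartsuit$, and it is an extension of $L_n$ by $S_a$. Rotating gives an exact sequence
\[
0\to L_n[-1]\to S_a\to B_n\to0
\]
in $\C^\heartsuit$. So $\ell\ge2$ on a dense subset of $\mathbb{A}^1$ that misses the generic point. By Theorem \ref{thm:length}, $\M$ has no good moduli space. This proves Theorem \ref{intro:examples}(2).
\end{example}

\begin{example}[A component that is not quasi-compact]\label{ex:CM}
We use a variant of the Calogero--Moser equation. Let $\Lambda$ be the algebra whose modules consist of vector spaces $V$ and $M$, with maps $x,y\colon M\to M$, $i\colon V\to M$ and $j_0,j_1,j_2\colon M\to V$ such that
\[
(1-[x,y])\,x=ij_1,\qquad(1-[x,y])\,y=ij_2.
\]
Let $e$ be the projection onto $V$. If $V=0$ and $M$ is finite-dimensional, then $[x,y]$ is the identity on the invariant subspace $xM+yM$. Taking traces gives $x=y=0$. So Construction \ref{con:tilt} applies with the single module $L=(0,k)$. By Proposition \ref{prop:tilt} and Theorem \ref{thm:compact}, $\M$ admits a separated good moduli space.

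For $n\ge2$ and a scalar $c$, define a module $N_n(c)$ as follows. The space $M$ has basis $v_0,\dots,v_n$, and $V$ has basis $w_0,w_1$, with the indices of $w$ read modulo $2$. Set
\begin{gather*}
xv_m=v_{m-1}\ \ (1\le m\le n),\qquad yv_{m-1}=mv_m\ \ (1\le m<n),\qquad yv_{n-1}=cv_n,\\
iw_{n-1}=(n-c)v_{n-1},\qquad iw_n=\tfrac{c(1+c)}{n}\,v_n,\\
j_0v_0=w_0,\qquad j_1v_n=w_{n-1},\qquad j_2v_{n-2}=(n-1)w_{n-1},\qquad j_2v_{n-1}=nw_n.
\end{gather*}
All other values on basis vectors are zero. The operator $1-[x,y]$ is diagonal, with entries $n-c$ at $v_{n-1}$, $1+c$ at $v_n$, and $0$ elsewhere. The relations follow. Since $\ker x\cap\ker j_0=0$, the module $N_n(c)$ does not contain $L$. So $c\mapsto N_n(c)$ is a map $\mathbb{A}^1\to\M$.

Let $n\ge3$. In $N_n(0)$, the space $V$ and the vectors $v_0,\dots,v_{n-1}$ span a submodule $N'$ with quotient $L$. This gives an exact sequence
\[
0\to L[-1]\to N'\to N_n(0)\to0
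\]
in $\C^\heartsuit$, so $N'$ specializes to $N_n(0)\oplus L[-1]$. On the other hand, $N'$ and $N_{n-1}(n-1)$ have the same $x$, $y$, $i$ and $j_0$. The relations are affine-linear in $(j_1,j_2)$, so these two modules are joined by an affine line in $\M$. Hence $N_{n-1}(0)$ and $N_n(0)\oplus L[-1]$ lie in the same connected component. By induction, one component contains all the objects
\[
N_n(0)\oplus L[-1]^{\oplus(n-2)},\qquad n\ge2.
\]
The function $h$ is unbounded on them, so this component is not quasi-compact. This proves Theorem \ref{intro:examples}(3).
\end{example}

\end{document}
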